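# The Kendall and weighted Kendall distances by one reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farnoud, Milenkovic and Touri characterized the Kendall distance by four axioms, and the weighted Kendall distances by a relaxation of those axioms. We give short, self-contained proofs of both theorems, using the reflection that exchanges the names of two candidates. We also give a short proof of their conjecture on rankings with ties, first proved by Can and Storcken.

## 1. The theorems

Fix $n\ge2$. A *ranking* is a list of the candidates $1,\dots,n$ in some order. A ranking $\omega$ is *between* $\pi$ and $\sigma$ if, on the order of each pair of candidates, it agrees with at least one of them.

For a permutation $g$ of the candidates, the *relabelling* $g\pi$ replaces each entry $a$ of $\pi$ by $g(a)$. A real function $d$ on pairs of rankings is *left-invariant* if $d(g\pi,g\sigma)=d(\pi,\sigma)$ for all $g,\pi,\sigma$.

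A *step at position $i$* swaps the entries in positions $i$ and $i+1$. A *walk* is a sequence of rankings joined by steps. The *Kendall distance* $K(\pi,\sigma)$ is the least number of steps in a walk from $\pi$ to $\sigma$. Given $\varphi_1,\dots,\varphi_{n-1}\ge0$, let each step at position $i$ have weight $\varphi_i$. The *weighted Kendall distance* $d_\varphi(\pi,\sigma)$ is the least total weight of a walk from $\pi$ to $\sigma$.

Both axiom systems of [1] concern the equation

$$d(\pi,\sigma)=d(\pi,\omega)+d(\omega,\sigma).\tag{$*$}$$

**Axioms I.**
1. $d$ is a metric.
2. $d$ is left-invariant.
3. $(*)$ holds if and only if $\omega$ is between $\pi$ and $\sigma$.
4. The smallest positive distance is $1$.

**Axioms II.**
1. $d$ is a pseudometric.
2. $d$ is left-invariant.
3. If $\pi$ and $\sigma$ disagree on more than one pair, then $(*)$ holds for some $\omega\notin\{\pi,\sigma\}$ between them.

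The main results of [1] are the following two characterizations.

**Theorem 1** ([1, Theorem 8]). *The Kendall distance is the unique distance satisfying Axioms I.*

**Theorem 2** ([1, Theorem 11]). *A distance satisfies Axioms II if and only if it is a weighted Kendall distance.*

We prove both exactly as stated, with zero weights allowed. We do not treat the algorithms and approximation bounds of [1].

### Previous work

Kemeny and Snell [7, 8] characterized the corresponding distance on rankings with ties. They used a fifth axiom, on rankings that agree outside a segment. Theorem 1 shows that this axiom is redundant when there are no ties.

The proof of Theorem 1 in [1], announced in [2], uses five lemmas and a separate verification of Axiom I.3. For Theorem 2, both papers prove that the axioms force a weighted Kendall distance, and omit the converse as easy. The journal version of [1] is [3].

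The authors of [1] conjectured that the fifth axiom is also redundant with ties. Can and Storcken [4] proved this. Can [5] gave another axiomatic treatment of position-weighted distances. Aveni, Crippa and Principi [6] classified all pseudometrics, invariant or not, that satisfy $(*)$ whenever $\omega$ is between $\pi$ and $\sigma$. Theorem 1 can also be deduced from their classification.

### What is new

The theorems are known, and the contribution is the proofs.

- **Theorem 1.** One chain of three equalities, display (2), shows directly that any two steps have the same length. It needs no third candidate and no comparison of successive positions. The rest of the proof needs no structure theory of shortest walks.
- **Theorem 2.** We run the induction of [1] on an inequality, which makes its base case trivial. The reflection used in (2) also proves the omitted converse.
- **Ties.** A single identity reduces the problem with ties to the problem without ties, with no further induction.

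No outside result is used in any proof.

## 2. Two observations

Let $N(\pi,\sigma)$ be the number of pairs of candidates on which $\pi$ and $\sigma$ disagree.

**Counting.** For all $\pi,\omega,\sigma$,

$$N(\pi,\omega)+N(\omega,\sigma)=N(\pi,\sigma)+2\,\#\{\text{pairs on which $\omega$ disagrees with both}\}.\tag{1}$$

Indeed, a pair contributes $1$ to each side if $\pi$ and $\sigma$ disagree on it. Otherwise it contributes $0$ to each side or $2$ to each side. The last term vanishes exactly when $\omega$ is between $\pi$ and $\sigma$.

**The greedy step.** If $\pi\ne\sigma$, some two consecutive entries of $\pi$ are in the opposite order in $\sigma$, since otherwise transitivity would give $\pi=\sigma$. Swapping them gives a ranking $\omega$ between $\pi$ and $\sigma$ with $N(\omega,\sigma)=N(\pi,\sigma)-1$.

Repeating this step joins $\pi$ to $\sigma$ in $N(\pi,\sigma)$ steps. No walk is shorter, because a step changes the order of only one pair. Hence $K=N$.

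In particular, walks exist. The minimum defining $d_\varphi$ is attained, since it suffices to consider the finitely many walks that repeat no ranking.

## 3. Proof of Theorem 1

By (1), $K=N$ satisfies the triangle inequality and Axiom I.3. The other requirements are immediate from the definition of $N$.

For uniqueness, call $d$ *additive* if $(*)$ holds whenever $\omega$ is between $\pi$ and $\sigma$. We prove the following.

> **Claim.** Every left-invariant additive real function $d$ is a constant multiple of $N$.

Take any two steps. Fix distinct candidates $a,b$, and let $t$ be the relabelling that exchanges them. By invariance we may relabel each step separately, so that the first turns $ba$ into $ab$ and the second turns $ab$ into $ba$. The steps are then $t\pi\to\pi$ and $\sigma\to t\sigma$, where $a$ immediately precedes $b$ in both $\pi$ and $\sigma$.

Now $\pi$ is between $t\pi$ and $\sigma$: it differs from $t\pi$ only on $\{a,b\}$, where it agrees with $\sigma$. Likewise $\sigma$ is between $\pi$ and $t\sigma$. Additivity, invariance under $t$, and additivity again give

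$$d(t\pi,\pi)+d(\pi,\sigma)\;=\;d(t\pi,\sigma)\;=\;d(\pi,t\sigma)\;=\;d(\pi,\sigma)+d(\sigma,t\sigma).\tag{2}$$

So $d$ takes the same value $c$ on every step.

For arbitrary $\pi\neq\sigma$, the greedy step $\pi\to\omega$ now gives $d(\pi,\sigma)=c+d(\omega,\sigma)$. Also $d(\sigma,\sigma)=0$, by $(*)$ with all three rankings equal. Induction on $N$ gives $d=cN$, proving the Claim.

If $d$ satisfies Axioms I, then the Claim applies and Axiom I.4 forces $c=1$. ∎

The Claim shows that uniqueness needs neither Axiom I.1 nor the "only if" half of Axiom I.3.

## 4. Proof of Theorem 2

**Axioms II imply $d=d_\varphi$.** All steps at position $i$ are relabellings of one another, so $d$ has a common value $\varphi_i\ge0$ on them. The triangle inequality gives $d\le d_\varphi$.

We prove $d_\varphi(\pi,\sigma)\le d(\pi,\sigma)$ by induction on $N(\pi,\sigma)$. If $N(\pi,\sigma)\le1$, there is a walk from $\pi$ to $\sigma$ with at most one step, and its weight is $d(\pi,\sigma)$. Otherwise take $\omega$ from Axiom II.3. By (1), the positive integers $N(\pi,\omega)$ and $N(\omega,\sigma)$ sum to $N(\pi,\sigma)$, so both are smaller than it. Hence

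$$d_\varphi(\pi,\sigma)\le d_\varphi(\pi,\omega)+d_\varphi(\omega,\sigma)\le d(\pi,\omega)+d(\omega,\sigma)=d(\pi,\sigma).$$

**Every $d_\varphi$ satisfies Axioms II.** Reversing or relabelling a walk preserves its weight, and weights add under concatenation. So $d_\varphi$ is a left-invariant pseudometric.

Let $N(\pi,\sigma)\ge2$. Among the walks of least weight from $\pi$ to $\sigma$, take one with the fewest steps, say $\pi=\pi_0,\pi_1,\dots,\pi_m=\sigma$. The ranking $\omega=\pi_1$ satisfies $(*)$ because it lies on a walk of least weight. It differs from $\pi$ and $\sigma$ because $N(\pi,\omega)=1$. It remains to show that it is between them.

Let the first step swap $a$ and $b$, and let $t$ be the relabelling that exchanges them, so that $\pi_1=t\pi$. If $\omega$ is not between $\pi$ and $\sigma$, then it disagrees with $\sigma$ on $\{a,b\}$. Some later step must swap this pair back, so $\pi_{k+1}=t\pi_k$ for some $1\le k<m$. Reflect the part of the walk between these two steps:

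$$\pi=t\pi_1,\ \dots,\ t\pi_k=\pi_{k+1},\ \dots,\ \pi_m=\sigma .$$

The two steps have disappeared, and every other step keeps its position. The new walk has fewer steps and no greater weight, a contradiction. ∎

## 5. Rankings with ties

This section is not needed for Theorems 1 and 2. It shows that the Claim also settles the conjecture of [1].

A *weak order* $R$ is a ranking in which ties are allowed. Write $R(a,b)=1,0,-1$ according as $a$ is before, tied with, or after $b$. Following Kemeny and Snell, $S$ is *between* $R$ and $T$ if every $S(a,b)$ lies in the closed interval with endpoints $R(a,b)$ and $T(a,b)$. Put

$$\kappa(R,S)=\sum_{a<b}|R(a,b)-S(a,b)|.$$

On rankings without ties, betweenness has its earlier meaning and $\kappa=2N$.

**Theorem 3** (Can and Storcken [4]). *On weak orders, $\kappa$ is the unique distance satisfying Axioms I.*

*Proof.* The function $\kappa$ is a left-invariant $\ell_1$ metric, so it satisfies Axioms I.1–I.3. It is integer-valued, and tying the top two entries of a ranking gives distance $1$. So it satisfies Axiom I.4.

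Let $d$ satisfy Axioms I. By the Claim, there is a constant $\lambda$ such that $\delta=d-\lambda\kappa$ vanishes on pairs of rankings without ties. The function $\delta$ is symmetric, left-invariant and additive.

Define $h(R)=\delta(R,L)$, where $L$ is obtained by breaking all ties of $R$. This does not depend on $L$, since any two choices differ by a relabelling that fixes $R$.

Given $R$ and $S$, break their ties away from each other:

- Form $L$ by ordering the candidates by $R$, breaking ties by the reverse of $S$, and breaking any remaining ties by increasing label.
- Form $M$ by ordering the candidates by $S$, breaking ties by the reverse of $R$, and breaking any remaining ties by decreasing label.

On each pair $a<b$, the values of $(L,R,S,M)$ have one of the forms

$$(x,x,y,y),\qquad(-y,0,y,y),\qquad(x,x,0,-x),\qquad(1,0,0,-1),$$

with $x,y\in\{1,-1\}$. Each sequence is monotone. So $R$ is between $L$ and $M$, and $S$ is between $R$ and $M$. Therefore

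$$0=\delta(L,M)=h(R)+\delta(R,S)+h(S).$$

Taking $S=R$ shows that $h=0$, and then the same identity shows that $\delta=0$. Thus $d=\lambda\kappa$, and Axiom I.4 gives $\lambda=1$. ∎

## 6. Comparison and credit

| Ingredient of [1] | In this paper |
|---|---|
| Additivity along lines of rankings (Lemma 3) | Lines are not used |
| Two routes around a hexagon of rankings, repeated at successive positions (Lemma 4) | Display (2) |
| Proof that every shortest walk is a line, and transfer from the identity to all pairs (Lemmas 5 and 6) | The greedy step suffices |
| $K=N$ (Lemma 7) | The same greedy step |
| Two-case set computation for Axiom I.3 (Theorem 8) | Identity (1) |
| Base case using a property of all walks between neighbouring rankings (Lemma 9) | The one-step walk suffices |
| Converse of Theorem 11, omitted | Proved by reflection |
| Rankings with ties, conjectured | Proved in Section 5 |

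This comparison is with the texts of [1] and [2]. For [3]–[6] I have relied on abstracts and statements of results, and make no line-by-line comparison.

Several ideas have classical sources. The greedy step is bubble sort, which [1] also uses. Shortening a walk by reflection is the standard argument for the deletion property of Coxeter groups (see [9]). An unweighted deletion argument appears in [1, Lemma 5], and the induction in Section 4 is adapted from [1, Lemma 9]. The Claim corresponds to the fact that Lusztig's weight functions [10] on the symmetric group are multiples of the length, which is usually derived from the braid relations. Comparing two distant steps that swap the same pair, as in (2), is in the spirit of Djoković's relation on the edges of a graph [11].

## References

1. F. Farnoud (Hassanzadeh), O. Milenkovic and B. Touri, *A novel distance-based approach to constrained rank aggregation*, arXiv:1212.1471 (2012).
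2. F. Farnoud (Hassanzadeh), B. Touri and O. Milenkovic, *Novel distance measures for vote aggregation*, arXiv:1203.6371 (2012).
3. F. Farnoud (Hassanzadeh) and O. Milenkovic, *An axiomatic approach to constructing distances for rank comparison and aggregation*, IEEE Trans. Inform. Theory 60 (2014).
4. B. Can and T. Storcken, *A re-characterization of the Kemeny distance*, J. Math. Econom. 79 (2018), 112–116. Earlier version: GSBE Research Memorandum 009, Maastricht University (2013).
5. B. Can, *Weighted distances between preferences*, J. Math. Econom. 51 (2014), 109–115.
6. A. Aveni, L. Crippa and G. Principi, *On the weighted top-difference distance: axioms, aggregation, and approximation*, arXiv:2403.15198 (2024).
7. J. G. Kemeny, *Mathematics without numbers*, Daedalus 88 (1959), 577–591.
8. J. G. Kemeny and J. L. Snell, *Mathematical Models in the Social Sciences*, Ginn, 1962.
9. A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.
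10. G. Lusztig, *Hecke Algebras with Unequal Parameters*, American Mathematical Society, 2003.
11. D. Ž. Djoković, *Distance-preserving subgraphs of hypercubes*, J. Combin. Theory Ser. B 14 (1973), 263–267.
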